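\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\Fn}[1]{\lVert #1\rVert_{\mathrm{F}}}
\newcommand{\On}[1]{\lVert #1\rVert_{\mathrm{op}}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}


\begin{document}

\title[A short proof of LAN for noisy fractional Brownian motion]{A Short Proof of Local Asymptotic Normality for Fractional Brownian Motion with moving average noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Szymanski and Takabatake proved local asymptotic normality for a fractional Brownian motion observed on a grid through a dominant Gaussian moving average noise. We give a short, self-contained proof of their theorem. After whitening, a perturbation of the covariance matrix is a multiplication operator compressed to a space of weighted polynomials. An identity of Kerzman--Stein type removes the weight, with an error bounded by one explicit integral, and Parseval's formula then gives the Fisher information. No trace approximation for products of Toeplitz matrices is invoked, and the likelihood is differentiated only once. The proof covers every Hurst index and every moving average order, under weaker conditions on the sampling scheme.
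\end{abstract}

\maketitle

\noindent \textbf{Mathematics Subject Classification (2020)}: 62F12, 62M15, 60G22, 47B35.

\noindent \textbf{Keywords}: LAN property; Fractional Brownian motion; Noisy observations; Toeplitz matrices; Orthogonal projections.

\section{Introduction}

A fractional Brownian motion $W^H$ with Hurst index $H\in(0,1)$ is sampled with step $\Delta_n$ and blurred by an independent Gaussian moving average $Y$ of order $K$, so that the data are
\begin{equation}\label{eq:model}
X_i^n=\sigma W^H_{i\Delta_n}+\tau\nu_nY_i,\qquad 0\le i\le n .
\end{equation}
The parameter is $\theta=(H,\sigma,\tau)$, and $\Delta_n$, $\nu_n$, $K$ are given. When $\nu_n\Delta_n^{-H}\to\infty$, the noise hides the signal at all but the lowest frequencies. In this regime Szymanski and Takabatake \cite[Theorem~3.4]{ST} established Local Asymptotic Normality (LAN) with an explicit Fisher information. Their efficiency bounds, including the optimality of the rate $n^{1/2}(\nu_n\Delta_n^{-H})^{-1/(2H+2K+1)}$ for $H$, rest on that theorem.

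\medskip
The contribution of this paper is a much shorter proof of it. The original argument occupies Appendices~A--D of \cite{ST}. Its core is an approximation for traces of arbitrarily long products of Toeplitz matrices and their inverses, which builds on \cite{FT,Dah,LRR} among other works. Its remainder term requires four derivatives of the log-likelihood, a Sobolev inequality and cumulant bounds.

We use none of these. The whitened covariance perturbations are, up to a fixed number of dimensions, operators of the form $PkP$. Here $k$ acts by multiplication, and $P$ is the orthogonal projection onto $\sqrt w\,\mathcal P$, where $\mathcal P$ is a space of trigonometric polynomials and $w$ is a weight. The inverse covariance matrix is thus absorbed in $P$. Let $Q$ be the orthogonal projection onto $\mathcal P$ itself. Then
\begin{equation}\label{eq:KS}
P-Q=PE^*+(I-P)E,\qquad\text{where } E=w^{1/2}Qw^{-1/2}-Q .
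\end{equation}
The operator $E$ has an explicit kernel, and $P$ appears on the right only as a contraction. One integral therefore shows that $PkP$ is close to the ordinary Toeplitz matrix $QkQ$, whose Frobenius norm is given by Parseval's formula. Apart from textbook analysis and probability, the only input is the spectral density of fractional Gaussian noise.

\medskip
Minimax rates for $H$ under noise go back to \cite{GH}, and the Fisher information for $\sigma$ alone was computed in \cite{SSH}. The LAN property for fixed long-memory spectral densities was studied in \cite{CGLL}, and the non-diagonal rate matrices needed at high frequency come from \cite{BF}. Since \cite{ST} appeared, Chong and Mies \cite{CM} have given a LAN theorem for stationary Gaussian arrays, also through Toeplitz approximations. Their basic assumption confines the power-law exponents to $(-1,1)$, whereas the noise density here vanishes to order $2K+2$. Their extended assumption carries a growth restriction tied to the rate matrix. They also correct Lemma~5.3 of \cite{Dah}, which is quoted in \cite{ST} and plays no role below. Mixed fractional models are treated in \cite{CS,CSZ}, and random fields on a fixed domain in \cite{SW}. We know of no other proof of the full theorem of \cite{ST}.

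\medskip
Our ingredients have precedents. Reading Toeplitz forms as compressions to weighted polynomials is classical \cite{GS}. Controlling an orthogonal projection by an explicit oblique one with the same range is the idea of Kerzman and Stein \cite{KS}, and \eqref{eq:KS} is a variant of their formula. Weighted conjugates of Fourier projections are applied to orthogonal polynomials in \cite{AAD}. Dividing the zeros out of a symbol by a trigonometric polynomial is a standard preconditioning device \cite{Chan}. The final passage from matrix norms to the likelihood is also standard, see for instance \cite{CGLL,CSZ}. What we add is the weighted estimate of Lemma~\ref{lem:proj} and the observation that it can replace the trace approximation.

\medskip
Section~\ref{sec:model} fixes the model and the notation, and Section~\ref{sec:LAN} states the theorem. Appendix~\ref{app:thm} reduces it to one proposition on matrix norms, which is proved in Appendix~\ref{app:prop}. The estimators constructed in \cite{ST} are not revisited.

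\section{Statistical Model and Notation}\label{sec:model}

\subsection{Statistical Model}
The setting is that of \cite{ST}. The parameter $\theta=(H,\sigma,\tau)$ ranges over a compact box $\Theta\subset(0,1)\times(0,\infty)^2$, we put $\xi=(H,\sigma)$, and $K\ge0$ is an integer. For an even, real, integrable function $f$ on $[-\pi,\pi]$, let
\[
\Sigma_n(f):=\Big(\int_{-\pi}^{\pi}e^{i(j-l)\lambda}f(\lambda)\dd\lambda\Big)_{1\le j,l\le n}.
\]
The noise $Y$ has spectral density $(2(1-\cos\lambda))^K$. The vector of increments $\mathbf Z_n=(X_i^n-X_{i-1}^n)_{1\le i\le n}$ of \eqref{eq:model} then has law $\mathbb P^n_\theta:=\mathcal N(0,\Sigma_n(h_\theta^n))$, where
\[
h^n_\theta:=f^n_\xi+g^n_\tau,\qquad f^n_\xi:=\sigma^2\Delta_n^{2H}f_H,\qquad g^n_\tau(\lambda):=\tau^2\nu_n^2\,(2(1-\cos\lambda))^{K+1},
\]
and $f_H$ is the spectral density of fractional Gaussian noise,
\[
f_H(\lambda):=2c_H(1-\cos\lambda)\sum_{j\in\mathbb Z}|\lambda+2\pi j|^{-1-2H},\qquad c_H:=\frac{\Gamma(2H+1)\sin(\pi H)}{2\pi}.
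\]
The log-likelihood of $\mathbf Z_n$ is denoted by $\ell_n(\theta)$.

\subsection{Notation}
\begin{itemize}
\item $\On{\cdot}$ is the operator norm and $\Fn{\cdot}$ the Frobenius (Hilbert--Schmidt) norm. Recall that $\On{A}\le\Fn{A}=\Fn{A^*}$ and $\Fn{AB}\le\On{A}\Fn{B}$. For an integral operator, $\Fn{\cdot}$ is the $L^2$ norm of the kernel.
\item $L^2$ is the complex space $L^2([-\pi,\pi],\mathrm d\lambda)$, with norm $\|\cdot\|_2$. A function is identified with the operator of multiplication by it.
\item $A\lesssim B$ means $A\le CB$ for all large $n$, with $C$ independent of $n$ and of the frequency variables. We write $A\asymp B$ if $A\lesssim B\lesssim A$.
\item For $t\neq0$ we put $m(t):=\max(|t|,|t|^{-1})$.
\end{itemize}

\section{Local Asymptotic Normality}\label{sec:LAN}

\subsection{Rate Matrices}
Fix an interior point $\theta$ of $\Theta$. As in \cite{ST}, let $\Diamond(H):=2K+2H+1$ and
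\[
r_n(H):=n(\nu_n\Delta_n^{-H})^{-2/\Diamond(H)},\qquad a_n(H):=\log\Delta_n-\log(r_n(H)/n).
\]
The two rates called $r_n^1(H)$ and $r_n^2(H)$ there are $r_n(H)$ and $n$.

\begin{assumption}\label{ass:scheme}
As $n\to\infty$, we have $r_n(H)\to\infty$, $r_n(H)/n\to0$ and $a_n(H)^4/r_n(H)\to0$.
\end{assumption}

\begin{assumption}\label{ass:rate}
The rate matrix is
\[
\Phi_n(\theta)=\begin{pmatrix}r_n(H)^{-1/2}\varphi_n&0\\0&n^{-1/2}\end{pmatrix},\qquad \varphi_n=(\varphi^n_{ij})_{i,j=1,2},
\]
where, for $j=1,2$, the finite limits
\[
\overline\varphi_{1j}:=\lim_{n\to\infty}\varphi^n_{1j},\qquad \overline s_{2j}:=\lim_{n\to\infty}2\big(a_n(H)\varphi^n_{1j}+\sigma^{-1}\varphi^n_{2j}\big)
\]
exist and satisfy $\overline\varphi_{11}\overline s_{22}-\overline\varphi_{12}\overline s_{21}\ne0$.
\end{assumption}

\begin{remark}\rm
These conditions follow from the hypotheses of \cite[Theorem~3.4]{ST}. Assumption~3.2 of that paper requires that $\nu_n\Delta_n^{-H}\to\infty$, that $r_n(H)$ grow at least like a positive power of $n$, and that $\Delta_n$ and $\nu_n$ be multiples of powers of $n$. Then $r_n(H)/n\to0$ and $a_n(H)=O(\log n)$, so Assumption~\ref{ass:scheme} holds. Assumption~\ref{ass:rate} is Assumption~3.3 of \cite{ST} without continuity or uniformity in $\theta$.
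\end{remark}

\subsection{The LAN Property}
Put
\[
c(\theta):=(\sigma^2\tau^{-2}c_H)^{1/\Diamond(H)},\qquad d(\theta):=\partial_H\log c_H-2\log c(\theta),
\]
and complete the matrix $\overline\varphi=(\overline\varphi_{ij})_{i,j=1,2}$ by $\overline\varphi_{2j}:=d(\theta)\overline\varphi_{1j}+\overline s_{2j}$. The Fisher information found in \cite{ST} is
\[
\mathcal I(\theta):=\begin{pmatrix}\overline\varphi^{\top}\mathcal F\,\overline\varphi&0\\0&2\tau^{-2}\end{pmatrix},\qquad
\mathcal F_{ij}:=\frac{c(\theta)}{2\pi}\int_0^\infty\frac{(-2\log\mu)^{4-i-j}}{(1+\mu^{\Diamond(H)})^2}\dd\mu\quad(i,j=1,2).
\]
Here $\mathcal F$ is the Gram matrix of two linearly independent functions, and
\[
\lim_{n\to\infty}2\sigma^{-1}\det\varphi_n=\overline\varphi_{11}\overline s_{22}-\overline\varphi_{12}\overline s_{21}=\det\overline\varphi .
\]
So $\mathcal I(\theta)$ is positive definite and $\Phi_n(\theta)$ is invertible for large $n$.

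\begin{theorem}[Szymanski and Takabatake]\label{thm:LAN}
Let Assumptions~\ref{ass:scheme} and~\ref{ass:rate} hold at an interior point $\theta$ of $\Theta$, and put $\zeta_n(\theta):=\Phi_n(\theta)^\top\partial_\theta\ell_n(\theta)$. For every $u\in\mathbb R^3$,
\begin{equation}\label{eq:LAN}
\log\frac{\mathrm d\mathbb P^n_{\theta+\Phi_n(\theta)u}}{\mathrm d\mathbb P^n_\theta}=u^\top\zeta_n(\theta)-\frac12u^\top\mathcal I(\theta)u+o_{\mathbb P^n_\theta}(1),
\end{equation}
and $\zeta_n(\theta)$ converges in law to $\mathcal N(0,\mathcal I(\theta))$ under $\mathbb P^n_\theta$.
\end{theorem}

\appendix

\section{Proof of Theorem~\ref{thm:LAN}}\label{app:thm}

\subsection{Notation and outline}
Fix $u\in\mathbb R^3$ and let $\theta_n=(H_n,\sigma_n,\tau_n):=\theta+\Phi_n(\theta)u$. We abbreviate
\[
h:=h^n_\theta,\quad \Diamond:=\Diamond(H),\quad r:=r_n(H),\quad \eps:=c(\theta)r/n,\quad \gamma:=\min(H,1-H).
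\]
Thus $r\to\infty$, $\eps\to0$ and $|1-2H|=1-2\gamma$. Write $f_H(\lambda)=|\lambda|^{1-2H}e^{b(H,\lambda)}$, that is,
\[
e^{b(H,\lambda)}=c_H\,\frac{2(1-\cos\lambda)}{\lambda^2}\Big(1+\sum_{j\ne0}\Big|\frac{\lambda}{\lambda+2\pi j}\Big|^{1+2H}\Big).
\]
The ratio in the $j$th term is at most $1/(2|j|-1)$, so the series and its derivative in $H$ converge locally uniformly. Hence $b$ and $\partial_Hb$ are continuous on $(0,1)\times[-\pi,\pi]$, with $b(H,0)=\log c_H$. Since $\eps^{\Diamond}=c_H\sigma^2\Delta_n^{2H}/(\tau^2\nu_n^2)$, we also have
\begin{equation}\label{eq:ratio}
g^n_\tau(\lambda)/f^n_\xi(\lambda)=\kappa(\lambda)\,|\lambda/\eps|^{\Diamond},
\end{equation}
where $\kappa$ is positive and continuous on $[-\pi,\pi]$, does not depend on $n$, and $\kappa(0)=1$. So $\eps$ is the frequency at which the noise overtakes the signal. We shall look at all functions on that scale.

\begin{definition}\label{def:profile}
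A sequence of even, real, measurable functions $k_n$ on $[-\pi,\pi]\setminus\{0\}$ has \emph{profile} $(\psi,\beta)$ if
\[
k_n(\lambda)=r^{-1/2}\psi_n(\lambda/\eps)+n^{-1/2}\beta_n ,
\]
where the numbers $\beta_n$ tend to $\beta$, the functions $\psi_n$ tend to $\psi$ pointwise on $\mathbb R\setminus\{0\}$, and $|\psi_n(\mu)|\lesssim\min(|\mu|^{-\gamma/4},|\mu|^{-1})$.
\end{definition}

For an even real function $k$ with $kh$ integrable, define the symmetric matrix
\[
S_n(k):=\Sigma_n(h)^{-1/2}\,\Sigma_n(kh)\,\Sigma_n(h)^{-1/2}.
\]
This applies to the functions of Definition~\ref{def:profile}, because $h(\lambda)=O(|\lambda|^{2\gamma-1})$ for each fixed $n$. The theorem follows from the next two statements.

\begin{proposition}\label{prop:norms}
If $(k_n)$ has profile $(\psi,\beta)$, then
\[
\On{S_n(k_n)}\to0\qquad\text{and}\qquad \Fn{S_n(k_n)}^2\to\frac{c(\theta)}{2\pi}\int_{\mathbb R}\psi(\mu)^2\dd\mu+\beta^2 .
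\]
\end{proposition}

\begin{lemma}\label{lem:profile}
Let $(v_1,v_2)^\top:=\overline\varphi\,(u_1,u_2)^\top$. The relative perturbation $k_n:=h^n_{\theta_n}/h-1$ and its linearization $\dot k_n:=(\theta_n-\theta)^\top\partial_\theta h^n_\theta/h$ both have the profile
\[
\psi(\mu)=\frac{v_2-2v_1\log|\mu|}{1+|\mu|^{\Diamond}},\qquad\beta=\frac{2u_3}{\tau}.
\]
\end{lemma}

We prove the lemma in Section~\ref{sec:profile} and deduce the theorem in Section~\ref{sec:conclusion}. The proposition is proved in Appendix~\ref{app:prop}.

\subsection{Proof of Lemma~\ref{lem:profile}}\label{sec:profile}
Let $x_n:=\sqrt r\,(H_n-H)$ and $y_n:=\sqrt r\,(\sigma_n-\sigma)/\sigma$. Assumption~\ref{ass:rate} gives
\[
x_n\to v_1,\qquad 2(a_n(H)x_n+y_n)\to v_2-d(\theta)v_1 .
\]
In particular $|y_n|\lesssim1+|a_n(H)|$. By Assumption~\ref{ass:scheme}, $y_n^2/\sqrt r\to0$ and $\theta_n\to\theta$.

For $0<|\mu|\le\pi/\eps$, let $L_n(\mu)$ be the increment of
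\[
\log f^n_\xi(\eps\mu)=2\log\sigma+2H\log\Delta_n+(1-2H)\log|\eps\mu|+b(H,\eps\mu)
\]
when $(H,\sigma)$ is replaced by $(H_n,\sigma_n)$, the frequency $\eps\mu$ being held fixed. Let $\dot L_n(\mu)$ be the linear part of this increment. As $\log(\Delta_n/\eps)=a_n(H)-\log c(\theta)$,
\[
\sqrt r\,\dot L_n(\mu)=2(a_n(H)x_n+y_n)+x_n\big(\partial_Hb(H,\eps\mu)-2\log c(\theta)-2\log|\mu|\big).
\]
This tends to $v_2-2v_1\log|\mu|$, and its modulus is $\lesssim1+\log m(\mu)$. Only the terms $2\log\sigma$ and $b$ are nonlinear, and $\partial_Hb$ is uniformly continuous on compact sets. Hence
\[
\sup_\mu\sqrt r\,|L_n(\mu)-\dot L_n(\mu)|=O(y_n^2/\sqrt r)+o(1)\to0 .
\]
Next, the inequality $|e^L-1-L|\le L^2e^{|L|}$ gives
\[
\sqrt r\,|e^{L_n(\mu)}-1-L_n(\mu)|\lesssim r^{-1/2}(1+\log m(\mu))^2\,m(\mu)^{C/\sqrt r}\lesssim r^{-1/2}m(\mu)^{\gamma/4}.
\]
So $\sqrt r\,(e^{L_n}-1)$ and $\sqrt r\,\dot L_n$ both tend to $v_2-2v_1\log|\mu|$, and both are $O(m(\mu)^{\gamma/4})$.

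Put $\beta_n:=\sqrt n\,(\tau_n^2/\tau^2-1)$, which tends to $\beta$. At the frequency $\eps\mu$ we have $h^n_{\theta_n}-h=(e^{L_n}-1)f^n_\xi+n^{-1/2}\beta_n(h-f^n_\xi)$. By \eqref{eq:ratio}, $k_n$ therefore has the form required in Definition~\ref{def:profile}, with
\[
\psi_n(\mu)=\frac{\sqrt r\,(e^{L_n(\mu)}-1)-\beta_n\sqrt{r/n}}{1+\kappa(\eps\mu)|\mu|^{\Diamond}}
\]
for $|\mu|\le\pi/\eps$ and $\psi_n(\mu)=0$ otherwise. The same formula holds for $\dot k_n$, with $\dot L_n$ and $\beta$ in place of $e^{L_n}-1$ and $\beta_n$. In both cases $\psi_n\to\psi$ pointwise and $|\psi_n(\mu)|\lesssim m(\mu)^{\gamma/4}/(1+|\mu|^\Diamond)$. This implies the required bound, because $\Diamond\ge1+\gamma/4$. \qed

\subsection{Conclusion of the proof}\label{sec:conclusion}
Let $A_n:=S_n(k_n)$ and $\dot A_n:=S_n(\dot k_n)$, with $k_n$ and $\dot k_n$ as in Lemma~\ref{lem:profile}. For their common profile, the limit in Proposition~\ref{prop:norms} is $2u^\top\mathcal I(\theta)u$ by the definition of $\mathcal I(\theta)$. The difference $k_n-\dot k_n$ has profile $(0,0)$. Consequently
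\begin{equation}\label{eq:matrices}
\On{A_n},\ \On{\dot A_n},\ \Fn{A_n-\dot A_n}\to0,\qquad \Fn{A_n}^2,\ \Fn{\dot A_n}^2\to2u^\top\mathcal I(\theta)u .
\end{equation}
Under $\mathbb P^n_\theta$ the vector $\eta:=\Sigma_n(h)^{-1/2}\mathbf Z_n$ is standard normal. For a symmetric matrix $A$, the variable $\chi(A):=\frac12(\eta^\top A\eta-\mathrm{Tr}\,A)$ is centered with variance $\frac12\Fn{A}^2$.

The formula for the Gaussian score reads $u^\top\zeta_n(\theta)=\chi(\dot A_n)$. Let $\dot\alpha_j$ be the eigenvalues of $\dot A_n$. For every real $t$ and all large $n$, \eqref{eq:matrices} gives
\[
\log\mathbb E^n_\theta\big[e^{t\chi(\dot A_n)}\big]=-\frac12\sum_j\big(\log(1-t\dot\alpha_j)+t\dot\alpha_j\big)=\frac{t^2}{4}\Fn{\dot A_n}^2\,(1+o(1)),
\]
which tends to $\frac{t^2}2u^\top\mathcal I(\theta)u$. As $u$ is arbitrary, $\zeta_n(\theta)$ converges in law to $\mathcal N(0,\mathcal I(\theta))$.

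Under $\mathbb P^n_{\theta_n}$ the covariance matrix of $\eta$ is $I+A_n$. Writing $\alpha_j$ for the eigenvalues of $A_n$, we obtain the exact expression
\[
\log\frac{\mathrm d\mathbb P^n_{\theta_n}}{\mathrm d\mathbb P^n_\theta}=\chi\big(A_n(I+A_n)^{-1}\big)+\frac12\sum_j\Big(\frac{\alpha_j}{1+\alpha_j}-\log(1+\alpha_j)\Big).
\]
By \eqref{eq:matrices}, the last term equals $-\frac14\Fn{A_n}^2(1+o(1))$ and tends to $-\frac12u^\top\mathcal I(\theta)u$. The first term is $\chi(\dot A_n)+o_{\mathbb P^n_\theta}(1)$, because for large $n$
\[
\Fn{A_n(I+A_n)^{-1}-\dot A_n}\le2\On{A_n}\Fn{A_n}+\Fn{A_n-\dot A_n}\to0 .
\]
This proves \eqref{eq:LAN}. \qed

\section{Proof of Proposition~\ref{prop:norms}}\label{app:prop}

\subsection{Preliminary result: comparison of two projections}
Let $\mathcal P_N\subset L^2$ be the span of $1,e^{i\lambda},\dots,e^{i(N-1)\lambda}$, and let $Q$ be the orthogonal projection onto $\mathcal P_N$. Consider a positive even function $w$ on $[-\pi,\pi]\setminus\{0\}$ such that, for some $M\ge1$ and all $x,y$,
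\begin{equation}\label{eq:weight}
\frac{w(x)}{w(y)}\le M\,m(x/y)^{1-2\gamma},\qquad\Big|\log\frac{w(x)}{w(y)}\Big|\le M\log m(x/y).
\end{equation}
The first bound shows that $w$ and $1/w$ are $O(|\lambda|^{2\gamma-1})$, hence integrable. Let $P$ be the orthogonal projection of $L^2$ onto $\sqrt w\,\mathcal P_N$. If $k$ is unbounded but $k$ and $kw$ are integrable, $PkP$ means the finite-rank operator with quadratic form $\phi\mapsto\int k|P\phi|^2$, and likewise for $QkQ$.

\begin{lemma}\label{lem:proj}
There is a constant $C$, depending only on $M$ and $\gamma$, such that for every $N\geq 1$ and every real function $k$ with $k$ and $kw$ integrable,
\[
\Fn{PkP-QkQ}^2\le CN^{\gamma}\int_{-\pi}^{\pi}k(y)^2\,|y|^{\gamma-1}\dd y .
\]
\end{lemma}

\begin{proof}
We may assume that $k$ is bounded. Indeed, if we truncate $k$ and let the truncation level grow, the finite matrices of $PkP$ and $QkQ$ converge by dominated convergence.

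The kernel of $Q$ is $D(x-y)$, where $D(t)=(2\pi)^{-1}\sum_{j=0}^{N-1}e^{ijt}$. Let $R:=w^{1/2}Qw^{-1/2}$ be the operator with the square-integrable kernel $D(x-y)\sqrt{w(x)/w(y)}$. It maps $L^2$ into $\sqrt w\,\mathcal P_N$ and is the identity on that space. Hence $PR=R$ and $RP=P$, and the adjoint of the second relation is $PR^*=P$. With $E:=R-Q$ we get
\[
PE^*+(I-P)E=(P-PQ)-(I-P)Q=P-Q ,
\]
which is \eqref{eq:KS}. Since $PkP-QkQ=(P-Q)kP+Qk(P-Q)$, it follows that
\begin{equation}\label{eq:reduction}
\Fn{PkP-QkQ}\le2\Fn{(P-Q)k}\le2\Fn{E^*k}+2\Fn{Ek}.
\end{equation}

The kernels of $E$ and $E^*$ are $D(x-y)(\sqrt z-1)$, with $z=w(x)/w(y)$ and $z=w(y)/w(x)$ respectively. Put $t=|x/y|$. In both cases \eqref{eq:weight} gives
\[
(\sqrt z-1)^2\le\max(1,z)(\log z)^2\le M^3m(t)^{1-2\gamma}(\log t)^2 .
\]
The distance from $x-y$ to $2\pi\mathbb Z$ is at least $\big||x|-|y|\big|=|y||t-1|$. So $|D(x-y)|$ is bounded both by $N$ and by $(|y||t-1|)^{-1}$, and therefore
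\[
|D(x-y)|^2\le N^\gamma|y|^{\gamma-2}|t-1|^{\gamma-2}.
\]
Integrating in $x=\pm|y|t$, we find that $\Fn{Ek}^2$ and $\Fn{E^*k}^2$ are at most
\[
2M^3N^\gamma\int_{-\pi}^{\pi}k(y)^2|y|^{\gamma-1}\dd y\ \int_0^\infty\frac{m(t)^{1-2\gamma}(\log t)^2}{|t-1|^{2-\gamma}}\dd t .
\]
The last integral is finite. Its integrand is bounded near $1$, and is of order $t^{2\gamma-1}(\log t)^2$ at $0$ and $t^{-1-\gamma}(\log t)^2$ at infinity. Together with \eqref{eq:reduction}, this proves the lemma.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:norms}}
Take $N:=n+K+1$, so that $N\eps/r\to c(\theta)$. We prove the two limits of the proposition for $Qk_nQ$, then for $Pk_nP$ with a suitable weight, and finally for $S_n(k_n)$.

\medskip\noindent
\textit{Step 1: the Toeplitz matrix $Qk_nQ$.} In the Fourier basis, $QkQ$ has the entries $\hat k(j-l)$, where $\hat k(j):=(2\pi)^{-1}\int k(\lambda)e^{-ij\lambda}\dd\lambda$. For $k\in L^2$, Parseval's formula gives
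\begin{equation}\label{eq:parseval}
\Fn{QkQ}^2=\frac N{2\pi}\|k\|_2^2-\sum_{j\in\mathbb Z}\min(|j|,N)\,|\hat k(j)|^2 .
\end{equation}
If $k$ is periodic and $C^1$, the sum is at most $\|k\|_2\|k'\|_2$ by the Cauchy--Schwarz inequality.

Let $\tilde\psi$ be a real $C^1$ function with compact support, and set $\tilde k_n(\lambda):=r^{-1/2}\tilde\psi(\lambda/\eps)+n^{-1/2}\beta_n$. For large $n$ this function is constant near $\pm\pi$. We have
\[
\On{Q\tilde k_nQ}\le\sup|\tilde k_n|\to0,\qquad\|\tilde k_n\|_2\|\tilde k_n'\|_2\lesssim n^{-1/2}(r\eps)^{-1/2}\lesssim r^{-1}.
\]
When $\frac N{2\pi}\|\tilde k_n\|_2^2$ is expanded, the cross term is $O(\sqrt{r/n})$. Thus \eqref{eq:parseval} yields
\[
\Fn{Q\tilde k_nQ}^2\to\frac{c(\theta)}{2\pi}\int_{\mathbb R}\tilde\psi^2+\beta^2 .
\]
By \eqref{eq:parseval} again and dominated convergence,
\[
\Fn{Q(k_n-\tilde k_n)Q}^2\le\frac{N\eps}{2\pi r}\int_{\mathbb R}(\psi_n-\tilde\psi)^2\to\frac{c(\theta)}{2\pi}\int_{\mathbb R}(\psi-\tilde\psi)^2 .
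\]
The choice of $\tilde\psi$ makes the right-hand side as small as we like, so both limits hold for $Qk_nQ$.

\medskip\noindent
\textit{Step 2: from $Q$ to $P$.} The density $h$ grows too fast beyond the frequency $\eps$ to satisfy \eqref{eq:weight}. We divide this growth out by a polynomial of fixed degree. Set
\[
q(\lambda):=(1+\eps-e^{i\lambda})^{K+1},\qquad w:=h/|q|^2 .
\]
We claim that $w$ satisfies \eqref{eq:weight} for large $n$, with $M$ independent of $n$. First,
\[
|q(\lambda)|^2=\big(\eps^2+2(1+\eps)(1-\cos\lambda)\big)^{K+1}\asymp\eps^{2K+2}\max(1,|\lambda|/\eps)^{2K+2},
\]
while $h(\lambda)\asymp\Delta_n^{2H}|\lambda|^{1-2H}\max(1,|\lambda|/\eps)^{\Diamond}$ by \eqref{eq:ratio}. Hence
\[
w(\lambda)\asymp\Delta_n^{2H}\eps^{-\Diamond}\min(1,|\lambda|/\eps)^{1-2H},
\]
which gives the first bound in \eqref{eq:weight}, as $|1-2H|=1-2\gamma$.

For the second bound it suffices that $|\lambda w'(\lambda)|\lesssim w(\lambda)$ on $(0,\pi)$. The inequality $|\lambda\phi'|\le3\phi$ holds there when $\phi$ is $1$, $1-\cos\lambda$ or $|\lambda+2\pi j|^{-1-2H}$. An inequality of this type is preserved by sums with positive coefficients, and the constants add under products and quotients. As $w$ is built from these functions by a fixed number of such operations, the claim follows.

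Both $k_n$ and $k_nw$ are integrable. Lemma~\ref{lem:proj} and the substitution $y=\eps\mu$ now give
\[
\Fn{Pk_nP-Qk_nQ}^2\lesssim\frac{(N\eps)^\gamma}{r}\int_{\mathbb R}\psi_n(\mu)^2|\mu|^{\gamma-1}\dd\mu+\frac{N^\gamma}{n}\lesssim r^{\gamma-1}+n^{\gamma-1}\to0 .
\]
So both limits hold for $T_n:=Pk_nP$.

\medskip\noindent
\textit{Step 3: from $T_n$ to $S_n(k_n)$.} Define $U:\mathbb C^n\to L^2$ by
\[
(Uz)(\lambda):=\sqrt{w(\lambda)}\,q(\lambda)\sum_{j=1}^{n}\big(\Sigma_n(h)^{-1/2}z\big)_j\,e^{i(j-1)\lambda}.
\]
Its range lies in $\sqrt w\,\mathcal P_N$. Since $w|q|^2=h$, we have $\int k|Uz|^2=z^*S_n(k)z$. Taking $k=1$ shows that $U$ is an isometry, and taking $k=k_n$ shows that $S_n(k_n)=U^*T_nU$. Hence $S_n(k_n)$ has the same operator and Frobenius norms as $\Pi T_n\Pi$, where $\Pi:=UU^*$ is the orthogonal projection onto the range of $U$. Finally, $P-\Pi$ is an orthogonal projection of rank $N-n=K+1$, so
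\[
\Fn{T_n-\Pi T_n\Pi}=\Fn{(P-\Pi)T_n+\Pi T_n(P-\Pi)}\le2\sqrt{K+1}\,\On{T_n}\to0 .
\]
Both limits therefore hold for $S_n(k_n)$. \qed

\end{document}
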